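\documentclass{amsart}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Ancient solutions via the area product]
{Ancient solutions of planar centro-affine normal flows:\\
an elementary proof via the area product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ivaki's theorem that every compact,
origin-symmetric, strictly convex ancient solution of a planar $p$
centro-affine normal flow is a shrinking ellipse. The proof integrates an
ordinary differential inequality for the Blaschke--Santal\'o deficit.
\end{abstract}

\maketitle

\section{Introduction}
Let $\mathcal{K}_e$ be the class of origin-symmetric convex bodies in
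$\mathbb{R}^2$ that are smooth and strictly convex, in the usual sense that the
boundary is smooth and has positive curvature $\kappa$. For $K\in\mathcal{K}_e$,
let $s(\theta)$ be the value of the support function at
$z=(\cos\theta,\sin\theta)$. The boundary point with outer unit normal $\nu=z$ is
$sz+s_\theta z_\theta$, and the radius of curvature there is
$\mathfrak{r}=1/\kappa=s_{\theta\theta}+s$. Both $s$ and $\mathfrak{r}$ are
positive and $\pi$-periodic. Hence $K$ and its polar body have the areas
\begin{equation}\label{e: areas}
A=\int_0^{\pi}s\mathfrak{r}\,d\theta,\qquad
A^{\ast}=\int_0^{\pi}s^{-2}\,d\theta.
\end{equation}

Fix $1<p<\infty$ and put $\beta:=\frac{p}{p+2}$. A smooth family
$\{K_t\}\subset\mathcal{K}_e$ solves the $p$ centro-affine normal flow, or
$p$-flow, if its boundary curves have parametrizations $X(\cdot,t)$ with
\[
\partial_tX=-\left(\frac{\kappa}{\langle X,\nu\rangle^3}\right)^{\beta-\frac13}
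\kappa^{\frac13}\,\nu.
\]
At fixed $\theta$, the time derivative of the support function is the normal
velocity, so
\begin{equation}\label{e: flow}
\partial_ts=-s\,(s^3\mathfrak{r})^{-\beta}.
\end{equation}
A solution defined for all $t\in(-\infty,T)$ is called \emph{ancient}.

These flows are due to Stancu \cite{S}, and their forward convergence in the
symmetric class was studied by Ivaki and Stancu \cite{I1,IS}. The value $p=1$
gives the affine normal flow \cite{ST,A}, whose compact convex ancient solutions
were classified by Loftin and Tsui \cite{LT} in $\mathbb{R}^n$, $n\geq3$, and by
Chen \cite{C} and Ivaki \cite{I3} in the plane. For $p>1$, Ivaki \cite{I2}
obtained the following result.

\begin{thmmain}
Let $\{K_t\}_{t<T}\subset\mathcal{K}_e$ be an ancient solution of the $p$-flow.
Then the bodies $K_t$ are contracting dilates of one origin-centered ellipse.
\end{thmmain}

The proof in \cite{I2} uses a Harnack estimate and the evolution of affine
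perimeters to extract a backward limit, which is identified by Petty's theorem on
generalized solutions of $s^3\mathfrak{r}=1$. Chen \cite{C} remarked that his
rescaling method also applies to the $p$-flows, even in higher dimensions. That
method needs John's lemma, Blaschke selection, Schauder estimates, the forward
convergence theorem and an affine isoperimetric inequality.

The proof below uses none of these tools, and quotes nothing beyond
\eqref{e: areas}, \eqref{e: flow} and one-variable calculus. We show that the
deficit $D:=\pi^2-AA^{\ast}\geq0$ satisfies
\[
\frac{dD}{dt}\leq-cA^{-2\beta}D^2,
\]
while $A^{2\beta}$ grows at most linearly as $t\to-\infty$. A positive $D$ would
then blow up in finite backward time.

Several ingredients are known. The monotonicity of $AA^{\ast}$ is due to Stancu
\cite[Proposition 2.2]{S}, and it was applied to ancient solutions for $p=1$ in
\cite{I3}. The idea of playing a monotone invariant against the backward growth
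of the area appears in \cite{I2,I3}. The link between Hill's equation and the
Blaschke--Santal\'o inequality $D\geq0$ goes back to Petty and Barry \cite{PB};
see also \cite{T}. The step added here is the upper bound for $D$ in
Proposition \ref{prop: deficit}, which replaces the passage to a limit. For
related stability results on bodies with almost constant centro-affine
curvature, see \cite{I4}.

\section{Centro-affine setting}
Let $K\in\mathcal{K}_e$. We parametrize $\partial K$ by normalized sector area,
\[
x(\theta):=\frac1A\int_0^{\theta}s\mathfrak{r}\,d\theta,
\]
so that $x(\theta+\pi)=x(\theta)+1$. Regard $\gamma:=sz+s_\theta z_\theta$ as a
function of $x$; then $\gamma(x+1)=-\gamma(x)$. Primes will denote derivatives in
$x$. Define
\[
w:=\frac{A^2}{s^3\mathfrak{r}},\qquad P:=AA^{\ast}.
\]
The function $w$ is the centro-affine curvature $\kappa/s^3$, normalized to be
scale invariant. It is positive and $1$-periodic in $x$. By definition,
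\begin{equation}\label{e: measures}
s\mathfrak{r}\,d\theta=A\,dx,\qquad s^{-2}\,d\theta=A^{-1}w\,dx.
\end{equation}

\begin{lemma}\label{lem: Hill}
We have $P=\int_0^1w\,dx$ and $\gamma''=-w\gamma$.
\end{lemma}
\begin{proof}
The first identity follows from \eqref{e: areas} and \eqref{e: measures}. For
the second, $\gamma_\theta=\mathfrak{r}z_\theta$ gives $\gamma'=Az_\theta/s$.
Since $(z_\theta/s)_\theta=-\gamma/s^2$, we get
$\gamma''=-A^2\gamma/(s^3\mathfrak{r})$.
\end{proof}

\begin{proposition}\label{prop: deficit}
With $f_+:=\max\{f,0\}$, every $K\in\mathcal{K}_e$ satisfies
\[
0\leq\pi^2-P\leq3\int_0^1(P-w)_+\,dx.
\]
\end{proposition}
\begin{proof}
Let $a\in\mathbb{R}$ and $I=[a,a+1]$. We first recall Jacobi's classical
identity. Suppose that $u,f,V$ are smooth on $I$, that $u''=-Vu$, that $u$ is
positive inside $I$ with simple zeros at the endpoints, and that $f$ vanishes at
the endpoints. Then $f/u$ is smooth on $I$, and
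\[
(f')^2-Vf^2=\left(f'-\frac{fu'}{u}\right)^2+\left(\frac{f^2u'}{u}\right)'.
\]
Integration gives
\begin{equation}\label{ie: Jacobi}
\int_IVf^2\,dx\leq\int_I(f')^2\,dx.
\end{equation}

The line through $\gamma(a)$ and the origin meets $\partial K$ only at
$\gamma(a)$ and $\gamma(a+1)=-\gamma(a)$. Choose its unit normal $e$ so that
$y:=\langle\gamma,e\rangle$ is positive inside $I$. By Lemma \ref{lem: Hill},
$y''=-wy$. Thus $y$ is concave on $I$, and its zeros at the endpoints are simple.
We apply \eqref{ie: Jacobi} to the functions $y$ and $\sin\pi(x-a)$, once in each
order.

With $u=y$, $V=w$ and $f=\sin\pi(x-a)$, periodicity gives
\[
\int_0^1w\sin^2\pi(x-a)\,dx\leq\frac{\pi^2}{2}.
\]
Adding the cases $a=0$ and $a=\frac12$ proves $P\leq\pi^2$.

With $u=\sin\pi(x-a)$, $V=\pi^2$ and $f=y$, we obtain Wirtinger's inequality
\[
\pi^2\int_Iy^2\,dx\leq\int_I(y')^2\,dx=\int_Iwy^2\,dx.
\]
Therefore, with $M:=\max_Iy$,
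\[
(\pi^2-P)\int_Iy^2\,dx\leq\int_I(w-P)y^2\,dx\leq M^2\int_0^1(w-P)_+\,dx.
\]
By concavity, the region under the graph of $y$ contains a triangle with base $I$
and height $M$, so $\int_Iy^2\,dx\geq M^2/3$. Finally, $w-P$ has mean zero, so
$(w-P)_+$ and $(P-w)_+$ have the same integral.
\end{proof}

\section{Evolution of the area product}
Now let $\{K_t\}\subset\mathcal{K}_e$ solve the $p$-flow, and let $D=\pi^2-P$.

\begin{lemma}\label{lem: evolution}
Along the flow,
\begin{align}
\frac{d}{dt}A^{2\beta}&=-4\beta\int_0^1w^{\beta}\,dx,\label{e: ev A}\\
\frac{d}{dt}D&=-2A^{-2\beta}\int_0^1(P-w)(P^{\beta}-w^{\beta})\,dx.\label{e: ev D}
\end{align}
\end{lemma}
\begin{proof}
Equation \eqref{e: flow} reads $\partial_ts=-A^{-2\beta}w^{\beta}s$. We
differentiate \eqref{e: areas} at fixed $\theta$, integrate by parts in the first
integral, and then change variables by \eqref{e: measures}:
\begin{align*}
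\frac{dA}{dt}&=2\int_0^{\pi}\mathfrak{r}\,\partial_ts\,d\theta
=-2A^{1-2\beta}\int_0^1w^{\beta}\,dx,\\
\frac{dA^{\ast}}{dt}&=-2\int_0^{\pi}s^{-3}\,\partial_ts\,d\theta
=2A^{-1-2\beta}\int_0^1w^{1+\beta}\,dx.
\end{align*}
The first line is \eqref{e: ev A}. Together the two lines give
$\frac{dP}{dt}=2A^{-2\beta}\int_0^1(w-P)w^{\beta}\,dx$. This is \eqref{e: ev D},
because $\int_0^1(w-P)P^{\beta}\,dx=0$.
\end{proof}

\begin{proposition}\label{prop: ODE}
With $b:=4\beta\pi^{2\beta}$ and $c:=\frac29\beta\pi^{2\beta-2}$, we have
\[
\frac{d}{dt}A^{2\beta}\geq-b,\qquad\frac{d}{dt}D\leq-cA^{-2\beta}D^2.
\]
\end{proposition}
\begin{proof}
Since $0<\beta\leq1$ and $P\leq\pi^2$, Jensen's inequality gives
$\int_0^1w^{\beta}\,dx\leq P^{\beta}\leq\pi^{2\beta}$. With \eqref{e: ev A}, this
proves the first claim.

The integrand in \eqref{e: ev D} is non-negative. Where $w<P$, the mean value
theorem gives $P^{\beta}-w^{\beta}\geq\beta\pi^{2\beta-2}(P-w)$. By the
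Cauchy--Schwarz inequality and Proposition \ref{prop: deficit},
\[
\int_0^1(P-w)(P^{\beta}-w^{\beta})\,dx
\geq\beta\pi^{2\beta-2}\int_0^1(P-w)_+^2\,dx
\geq\beta\pi^{2\beta-2}\left(\frac D3\right)^2.\qedhere
\]
\end{proof}

\section{Proof of the main Theorem}
\begin{proof}
Suppose that $D(t_1)>0$ for some $t_1<T$. By Proposition \ref{prop: ODE}, for all
$t\leq t_1$ we have $D(t)>0$ and
\[
\frac{d}{dt}\frac1D\geq\frac{c}{A^{2\beta}(t)}
\geq\frac{c}{A^{2\beta}(t_1)+b(t_1-t)}.
\]
Integrating over $[t_0,t_1]$ and discarding the positive term $1/D(t_0)$ yields
\begin{equation}\label{ie: decay}
\frac{1}{D(t_1)}\geq\frac cb\,
\ln\left(1+\frac{b(t_1-t_0)}{A^{2\beta}(t_1)}\right).
\end{equation}
The right-hand side tends to infinity as $t_0\to-\infty$, which is impossible.
Since $D\geq0$, it follows that $D\equiv0$ on $(-\infty,T)$.

Now \eqref{e: ev D} forces $w\equiv P=\pi^2$. By Lemma \ref{lem: Hill}, at each
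time
\[
\gamma(x)=\cos(\pi x)\,v_1+\sin(\pi x)\,v_2
\]
for some vectors $v_1,v_2$, and these are linearly independent because $K_t$ has
interior points. So $K_t$ is an origin-centered ellipse. Moreover,
$\partial_t\ln s=-(\pi/A)^{2\beta}$ is negative and independent of $\theta$, so
the ellipses contract homothetically.
\end{proof}

\begin{remark}
The argument uses only $0<\beta\leq1$, so the theorem holds for all
$0<p\leq\infty$. Also, \eqref{ie: decay} is an explicit bound on the deficit of
any solution in $\mathcal{K}_e$ defined on $[t_0,t_1]$, ancient or not. Its
constant $c/b=1/(18\pi^2)$ depends neither on $p$ nor on the initial body.
\end{remark}

\end{document}
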